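\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Gz}{\mathcal{G}^{(0)}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Quasi-locality for \'etale groupoids via a random hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

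\begin{abstract}
Let $\G$ be an amenable locally compact \'etale groupoid. Jiang, Zhang and
Zhang proved, for $\sigma$-compact $\G$, that $C^*_r(\G)$ consists exactly of
the equivariant quasi-local operators on $L^2(\G)$. We give a short
self-contained proof. An operator is approximated by multiplying its matrix by
$\frac2\pi\arcsin h$, where $h$ is a compactly supported function of positive
type. This multiplier is an average of conjugations by signs, read off from one
random hyperplane, and quasi-locality controls each conjugation directly. The
proof does not use $\sigma$-compactness, and it determines the distance from an
equivariant operator to $C^*_r(\G)$ up to a factor of $3$.
\end{abstract}

\maketitle

\section{Introduction}

The reduced $C^*$-algebra $C^*_r(\G)$ of an \'etale groupoid \cite{Ren} is
defined as a completion, so its definition offers no test for membership. Jiang,
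Zhang and Zhang \cite{JZZ} found such a test for amenable groupoids: an
equivariant operator lies in $C^*_r(\G)$ as soon as it is \emph{quasi-local},
that is, its blocks far from the diagonal are uniformly small. The purpose of
this paper is to derive their theorem from one elementary inequality for finite
matrices.

\subsection{The motivating case: metric spaces}

Let $X$ be a discrete metric space of bounded geometry. Norm limits of finite
propagation operators on $\ell^2(X)$ form the uniform Roe algebra $C^*_u(X)$,
and they are quasi-local in the sense of Roe \cite{Roe}. Building on work of
\v{S}pakula and Tikuisis \cite{ST}, \v{S}pakula and Zhang \cite{SZ} proved the
converse when $X$ has Property A. Fu, Li and Zhang \cite{FLZ} have recently
shown that Property A is also necessary.

The proof in \cite{JZZ} follows \cite{SZ}. It puts metrics on the source fibres
of $\G$, shows that they have Property A uniformly, converts quasi-locality into
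a bound on commutators with Lipschitz functions, and applies a uniform version
of the norm localisation lemma \cite[Lemma 5.2]{SZ}.

For metric spaces, the most direct earlier proof that we know is Ozawa's
\cite[Theorem 5]{Oza}. He writes a Schur multiplier as an average over random
functions. These functions are truncated by a fourth moment estimate, smoothed
by a second use of Property A, and then inserted in the commutator estimate of
\cite{ST}. The random representation is the starting point of our argument too.

The closest estimate to ours is due to Li, Zhang and Zhu
\cite[Section 1.4]{LZZ}, who use it to characterise coarse embeddability. For a
coarse map $F$ from $X$ to a Hilbert space, they decompose the Hilbert metric
into cuts, and show that the Schur multipliers $e^{-t\|F(x)-F(y)\|}$ applied to
a quasi-local operator converge to it in norm as $t\to0$. These kernels vanish
nowhere, so the resulting approximants need not have finite propagation.

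\subsection{Strategy}

The proof has three steps.

\textbf{Step I.} On each source fibre, an equivariant operator $T$ has matrix
$f(\alpha\beta^{-1})$ for a single continuous function $f$ on $\G$. Hence any
$k\in C_c(\G)$ gives a candidate approximant $kf\in C_c(\G)$.

\textbf{Step II.} Let $u$ be a function on a fibre with values $\pm1$. Then
$T-uTu$ consists of the two blocks of $T$ between $\{u=1\}$ and $\{u=-1\}$.
Quasi-locality says precisely that these blocks are small once the boundary
between the two sets is removed. If $u$ is random and each point is unlikely to
lie in the boundary, then the average of $uTu$ is close to $T$ in norm.

\textbf{Step III.} Amenability provides $h\in C_c(\G)$ of positive type and
close to $1$ on a given compact set. Its values on a fibre are inner products of
vectors. Cutting these vectors by a random hyperplane gives signs as in Step II,
with correlation $k=\frac2\pi\arcsin h$ up to a diagonal correction. Since
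$\arcsin0=0$, we have $k\in C_c(\G)$.

\subsection{The main result}

Let $C^*_u(\G)^\G$ and $C^*_{uq}(\G)^\G$ be the equivariant parts of the uniform
Roe algebra and of the quasi-local algebra of $\G$. The number $q(T)$ measures
the failure of $T$ to be quasi-local. All three are defined in
Section~\ref{ssec:ql}.

\begin{alphthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $\G$ be an amenable locally compact \'etale groupoid. Then
$C^*_r(\G)=C^*_u(\G)^\G=C^*_{uq}(\G)^\G$. Moreover, every equivariant
$T\in\LL(L^2(\G))$ satisfies
\[
 q(T)\le\dist(T,C^*_r(\G))\le3q(T).
\]
\end{alphthm}

For $\sigma$-compact $\G$, the first assertion is the main theorem of
\cite[Theorem 5.1]{JZZ}. Our proof uses amenability once. It needs no metric on
the fibres, no commutator estimate for slowly varying functions, no norm
localisation, and no truncation or smoothing. For a space with Property A it
also improves Ozawa's bound $18\eps^{1/4}$, for the distance from a contraction
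of finite $\eps$-propagation to $C^*_u(X)$, to $2\eps$
(Corollary~\ref{cor:metric}).

Several ingredients are borrowed. Step I comes from \cite{JZZ}, and we reprove
the part that we need. The arcsine formula is Grothendieck's identity
\cite{Gro}, in the form known as hyperplane rounding \cite{GW}. Removing a set
that carries little of the mass of a given vector is the idea of metric
sparsification \cite{CTWY}. The use of cuts to control Schur multipliers on
quasi-local operators appears in \cite{LZZ}; Step II may well have a counterpart
in their proof, and we claim no priority for it. Our contribution is the choice
of multiplier: a single random cut yields an approximant that is at once
continuous, equivariant and compactly supported.

\subsection{Beyond equivariance}

Step II makes no use of equivariance, so it also gives the following. For
$\sigma$-compact $\G$, the equality of algebras is due to
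\cite[Theorem F]{JZZ}.

\begin{alphthm}[Theorem \ref{thm:general}]\label{thm:B}
Let $\G$ be a locally compact \'etale groupoid which is strongly amenable at
infinity. Then $q(T)\le\dist(T,C^*_u(\G))\le3q(T)$ for every
$T\in\LL(L^2(\G))$. In particular, $C^*_u(\G)=C^*_{uq}(\G)$.
\end{alphthm}

\subsection{Organisation}

Section~\ref{sec:pre} contains the definitions. Steps I, II and III occupy
Sections~\ref{sec:slices}, \ref{sec:matrix} and \ref{sec:main}, and complete the
proof of Theorem~\ref{thm:A}. Section~\ref{sec:example} treats metric spaces,
and Section~\ref{sec:beyond} proves Theorem~\ref{thm:B}.

\section{Preliminaries}\label{sec:pre}

\subsection{Groupoids and their $C^*$-algebras}

As in \cite{JZZ}, locally compact spaces are Hausdorff. Throughout, $\G$ is a
locally compact \'etale groupoid with unit space $\Gz$ and with source and range
maps $s,r$. The fibres $\G_x=s^{-1}(x)$ are discrete, $\Gz$ is open in $\G$, and
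$\G$ is covered by open \emph{bisections}, that is, open sets on which $s$ and
$r$ are injective. For a function $\zeta$ on $\G$ we write
$\zeta_x=\zeta|_{\G_x}$. Convolution and involution on $C_c(\G)$ are given by
\[
 (f*g)(\alpha)=\sum_{\beta\in\G_{s(\alpha)}}f(\alpha\beta^{-1})g(\beta),
 \qquad f^*(\alpha)=\overline{f(\alpha^{-1})}.
\]

The Hilbert $C_0(\Gz)$-module $L^2(\G)$ is the completion of $C_c(\G)$ for the
inner product
$\langle\eta,\zeta\rangle(x)=\langle\eta_x,\zeta_x\rangle_{\ell^2(\G_x)}$. Its
norm $\|\zeta\|=\sup_x\|\zeta_x\|_2$ dominates the supremum norm, so its
elements are continuous functions on $\G$. Let $\LL(L^2(\G))$ be the
$C^*$-algebra of adjointable operators. It contains the pointwise
multiplications by functions in $C_b(\G)$, and the operators
$\Lambda(f)\zeta=f*\zeta$ for $f\in C_c(\G)$. The \emph{reduced $C^*$-algebra}
$C^*_r(\G)$ is the norm closure of $\Lambda(C_c(\G))$.

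For $g\in C_c(\G)$ the map $\zeta\mapsto\zeta*g$ is bounded on $L^2(\G)$, since
$g$ is a finite sum of functions supported in bisections. An operator
$T\in\LL(L^2(\G))$ is \emph{equivariant} if $T(\zeta*g)=(T\zeta)*g$ for all
$\zeta\in L^2(\G)$ and $g\in C_c(\G)$. This condition passes to norm limits and
holds for $\Lambda(f)$ by associativity. Hence it holds on $C^*_r(\G)$.

\subsection{Quasi-locality}\label{ssec:ql}

We restate the definitions of \cite[Section 4]{JZZ} in terms of one number.

\begin{definition}
Let $K=K^{-1}$ be a compact subset of $\G$. Functions $\phi,\psi\in C_b(\G)$ are
\emph{$K$-separated} if $\alpha\beta^{-1}\notin K$ whenever
$\alpha\in\supp\phi$ and $\beta\in\supp\psi$ have the same source. For
$T\in\LL(L^2(\G))$ put
\[
 q_K(T)=\sup\{\|\phi T\psi\|:\phi,\psi\text{ are $K$-separated},\
 \|\phi\|_\infty,\|\psi\|_\infty\le1\},
\]
and $q(T)=\inf_Kq_K(T)$. The operator $T$ is \emph{compactly supported} if
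$q_K(T)=0$ for some $K$, and \emph{quasi-local} if $q(T)=0$.
\end{definition}

The closure of the compactly supported operators is denoted by $C^*_u(\G)$, and
the set of quasi-local operators by $C^*_{uq}(\G)$. A superscript $\G$ selects
the equivariant elements. If $q_K(S)=0$, then $q_K(T)\le\|T-S\|$. Also
$q_K(\Lambda(f))=0$ when $\supp f\subseteq K$. Therefore
\begin{equation}\label{eq:easy}
 q(T)\le\dist(T,C^*_u(\G))\quad\text{and}\quad
 C^*_r(\G)\subseteq C^*_u(\G)^\G\subseteq C^*_{uq}(\G)^\G.
\end{equation}

\subsection{Amenable groupoids}

We use the same definition as \cite{JZZ}, taken from \cite{ADR}.

\begin{definition}\label{def:amenable}
The groupoid $\G$ is \emph{amenable} if for every compact $K\subseteq\G$ and
$t>0$ there is a non-negative $\mu\in C_c(\G)$ such that, for all $\gamma\in K$,
\[
 \Big|1-\sum_{\beta\in\G_{r(\gamma)}}\mu(\beta)\Big|<t
 \quad\text{and}\quad
 \sum_{\beta\in\G_{r(\gamma)}}|\mu(\beta)-\mu(\beta\gamma)|<t.
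\]
\end{definition}

The following consequence is standard (cf.\ \cite[Proposition 2.2.13]{ADR}). We
include its proof.

\begin{lemma}\label{lem:h}
Let $\G$ be amenable, $K\subseteq\G$ compact and $0<c<1$. There is
$h\in C_c(\G)$ such that $0\le h\le1$, $h\ge c$ on $K$, and the matrix
$(h(\alpha\beta^{-1}))_{\alpha,\beta\in\G_x}$ is positive semidefinite for every
$x\in\Gz$.
\end{lemma}

\begin{proof}
We may assume $K=K^{-1}$. Take $\mu$ as in Definition~\ref{def:amenable} for
$t=(1-c)/3$. The function $m(x)=\max\{1,\sum_{\beta\in\G_x}\mu(\beta)\}$ is
continuous, so $\xi=(\mu/(m\circ s))^{1/2}$ lies in $C_c(\G)$, and
$\|\xi_x\|_2\le1$ for all $x$. Put $h=\xi^**\xi\in C_c(\G)$. For
$\alpha,\beta\in\G_x$ we have
\[
 h(\alpha\beta^{-1})=\sum_{\omega\in\G_x}\xi(\omega\alpha^{-1})\,
 \xi(\omega\beta^{-1}).
\]
This is the Gram matrix of non-negative vectors of norm at most $1$, so it is
positive semidefinite and $0\le h\le1$. For $\gamma\in K$, both $m(r(\gamma))$
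and $m(s(\gamma))$ are at most $1+t$. Since $\sqrt{ab}\ge a-|a-b|$ for
$a,b\ge0$,
\[
 h(\gamma)\ge\frac1{1+t}\sum_{\beta\in\G_{r(\gamma)}}
 \sqrt{\mu(\beta)\mu(\beta\gamma)}\ge\frac{1-2t}{1+t}\ge1-3t=c.\qedhere
\]
\end{proof}

\section{Slices of operators in $\LL(L^2(\G))$}\label{sec:slices}

This section carries out Step I by passing from operators on $L^2(\G)$ to
matrices on the fibres. The statements are due to \cite[Sections 3 and 4]{JZZ}.
For an operator $S$ on $\ell^2(Y)$ we write $S(y,z)=(S\delta_z)(y)$, and
$\chi_A$ denotes the projection onto $\ell^2(A)$ for $A\subseteq Y$.

\begin{lemma}\label{lem:slices}
Let $T\in\LL(L^2(\G))$.
\begin{enumerate}
\item For each $x\in\Gz$ there is a unique $T_x\in\BB(\ell^2(\G_x))$, the
\emph{slice} of $T$ at $x$, with $T_x\zeta_x=(T\zeta)_x$ for all
$\zeta\in L^2(\G)$. Moreover, $\|T\|=\sup_x\|T_x\|$.
\item If $K=K^{-1}$ is compact and $A,B\subseteq\G_x$ are finite sets with
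$AB^{-1}\cap K=\emptyset$, then $\|\chi_AT_x\chi_B\|\le q_K(T)$.
\item If $T$ is equivariant, there is a continuous function $f$ on $\G$ with
$T_x(\alpha,\beta)=f(\alpha\beta^{-1})$ for all $x\in\Gz$ and
$\alpha,\beta\in\G_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In any Hilbert module,
$\langle T\zeta,T\zeta\rangle\le\|T\|^2\langle\zeta,\zeta\rangle$
\cite[Proposition 1.2]{Lan}. Evaluating at $x$ gives
$\|(T\zeta)_x\|_2\le\|T\|\|\zeta_x\|_2$. Every finitely supported function on
$\G_x$ has the form $\zeta_x$ with $\zeta\in C_c(\G)$, so $T_x$ is well defined
and $\|T_x\|\le\|T\|$. Conversely,
$\|T\zeta\|=\sup_x\|T_x\zeta_x\|_2\le\sup_x\|T_x\|\,\|\zeta\|$.

(2) The set $\{(\alpha,\beta):s(\alpha)=s(\beta),\ \alpha\beta^{-1}\in K\}$ is
closed in $\G\times\G$ and misses the finite set $A\times B$. Hence it misses
$U\times V$ for some open sets $U\supseteq A$ and $V\supseteq B$. Choose
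$\phi\in C_c(U)$ and $\psi\in C_c(V)$ with values in $[0,1]$, equal to $1$ on
$A$ and on $B$ respectively. They are $K$-separated, and
$\chi_AT_x\chi_B=\chi_A(\phi T\psi)_x\chi_B$.

(3) Put $f(\gamma)=T_{s(\gamma)}(\gamma,s(\gamma))$. For $a\in C_c(\Gz)$ we have
$a_x=a(x)\delta_x$, so $Ta=f\cdot(a\circ s)$. As $Ta$ is continuous for every
such $a$, so is $f$. Given $\alpha,\beta\in\G_x$, choose $\zeta\in C_c(\G)$ with
$\zeta_x=\delta_\beta$, and $a\in C_c(\Gz)$ equal to $1$ on $r(\supp\zeta)$.
Then $\zeta=a*\zeta$, and equivariance gives
\[
 T_x(\alpha,\beta)=(T\zeta)(\alpha)=((Ta)*\zeta)(\alpha)
 =(Ta)(\alpha\beta^{-1})=f(\alpha\beta^{-1}).\qedhere
\]
\end{proof}

\section{An inequality for finite matrices}\label{sec:matrix}

We now prove the estimate behind Step II. The entrywise product of matrices $k$
and $T$ is written $k\circ T$.

\begin{proposition}\label{prop:matrix}
Let $Y$ be a finite set and $E\subseteq Y\times Y$. Let $N\ge1$, $\eps\ge0$ and
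$0<\delta<1$. Let $T\in\BB(\ell^2(Y))$, let $H$ be a positive semidefinite
$Y$-by-$Y$ matrix with entries in $[0,1]$, and put
$k(y,z)=\frac2\pi\arcsin H(y,z)$. Assume that
\begin{enumerate}
\item[(a)] for each $z$ there are at most $N$ points $y$ with $(y,z)\in E$;
\item[(b)] $\|\chi_AT\chi_B\|\le\eps$ whenever $(A\times B)\cap E=\emptyset$;
\item[(c)] $k\ge1-\delta$ on $E$.
\end{enumerate}
Then
\[
 \|T-k\circ T\|\le3\eps+3\sqrt{N\delta}\,\|T\|.
\]
If $H(y,y)=1$ for all $y$, the bound improves to
$2\eps+\sqrt{2N\delta}\,\|T\|$.
\end{proposition}

\begin{proof}
Suppose first that $H(y,y)=1$ for all $y$. Write
$H(y,z)=\langle v_y,v_z\rangle$ with unit vectors $v_y\in\mathbb R^n$, $n\ge2$.
Choose $w$ uniformly at random on the unit sphere. Put $u(y)=1$ if
$\langle w,v_y\rangle\ge0$, and $u(y)=-1$ otherwise. The projection of $w$ to a
plane containing $v_y$ and $v_z$ has uniformly distributed direction, and
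$u(y)\ne u(z)$ when it falls in one of two opposite sectors of angle
$\arccos H(y,z)$. Thus
\begin{equation}\label{eq:angle}
 \PP\big(u(y)\ne u(z)\big)=\frac{\arccos H(y,z)}{\pi}=\frac{1-k(y,z)}2.
\end{equation}
Hence $\EE[u(y)u(z)]=k(y,z)$. Regarding $u$ as a diagonal unitary, we get
$k\circ T=\EE[uTu]$.

Let $A_\pm=\{y:u(y)=\pm1\}$, and define the boundary
\[
 D=\{z\in Y:u(y)\ne u(z)\text{ for some $y$ with }(y,z)\in E\}.
\]
Then
\[
 (T-uTu)\chi_{Y\setminus D}
 =2\chi_{A_+}T\chi_{A_-\setminus D}+2\chi_{A_-}T\chi_{A_+\setminus D}.
\]
The sets $A_\pm\times(A_\mp\setminus D)$ miss $E$, so by (b) each summand has
norm at most $2\eps$. The two summands act on orthogonal subspaces and have
orthogonal ranges, so their sum also has norm at most $2\eps$. Therefore, for a
fixed unit vector $\xi\in\ell^2(Y)$,
\begin{equation}\label{eq:cut}
 \|(T-uTu)\xi\|\le2\eps+2\|T\|\,\|\chi_D\xi\|.
\end{equation}
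By (a), (c) and \eqref{eq:angle}, we have $\PP(z\in D)\le N\delta/2$ for every
$z$. Hence
\[
 \big(\EE\|\chi_D\xi\|\big)^2\le\EE\|\chi_D\xi\|^2
 =\sum_{z\in Y}|\xi(z)|^2\,\PP(z\in D)\le N\delta/2.
\]
Taking expectations in \eqref{eq:cut} gives
$\|(T-k\circ T)\xi\|\le2\eps+\sqrt{2N\delta}\,\|T\|$, as required.

In general, raise the diagonal entries of $H$ to $1$. This preserves all the
hypotheses, and changes $k\circ T$ by the diagonal matrix with entries
$(1-k(y,y))T(y,y)$. If $(y,y)\in E$, this entry has modulus at most
$\delta\|T\|$ by (c). Otherwise it has modulus at most $\eps$, by (b) with
$A=B=\{y\}$. So $\|T-k\circ T\|\le3\eps+(\sqrt{2N\delta}+\delta)\|T\|$, and
$\sqrt{2N\delta}+\delta\le3\sqrt{N\delta}$.
\end{proof}

\section{Main theorem}\label{sec:main}

It remains to apply Proposition~\ref{prop:matrix} to the finite corners of the
slices.

\begin{theorem}\label{thm:main}
Let $\G$ be an amenable locally compact \'etale groupoid. Every equivariant
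$T\in\LL(L^2(\G))$ satisfies $q(T)\le\dist(T,C^*_r(\G))\le3q(T)$. Consequently,
\[
 C^*_r(\G)=C^*_u(\G)^\G=C^*_{uq}(\G)^\G.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:easy}, it suffices to prove $\dist(T,C^*_r(\G))\le3q_K(T)$ for
every compact $K=K^{-1}$. Cover $K$ by $N\ge1$ open bisections, and let
$0<\delta<1$. Take $h$ from Lemma~\ref{lem:h} with $c=\cos(\pi\delta/2)$, and
put
\[
 k=\tfrac2\pi\arcsin h.
\]
Then $k\in C_c(\G)$, and $k\ge1-\delta$ on $K$. Let $f$ be the continuous
function from Lemma~\ref{lem:slices}(3). The pointwise product $kf$ lies in
$C_c(\G)$, and
\[
 \Lambda(kf)_x(\alpha,\beta)=k(\alpha\beta^{-1})\,T_x(\alpha,\beta)
 \qquad(\alpha,\beta\in\G_x).
\]

For $x\in\Gz$ and a finite set $Y\subseteq\G_x$, apply
Proposition~\ref{prop:matrix} to $\chi_YT_x\chi_Y$ with
\[
 H(\alpha,\beta)=h(\alpha\beta^{-1}),\qquad
 E=\{(\alpha,\beta)\in Y\times Y:\alpha\beta^{-1}\in K\},\qquad \eps=q_K(T).
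\]
Condition (a) holds because $K\cap\G_{r(\beta)}$ has at most $N$ points,
(b) is Lemma~\ref{lem:slices}(2), and (c) holds by the choice of $h$. We obtain
\[
 \|\chi_Y(T-\Lambda(kf))_x\chi_Y\|\le3q_K(T)+3\sqrt{N\delta}\,\|T\|.
\]
Taking the supremum over $Y$ and $x$, Lemma~\ref{lem:slices}(1) gives the same
bound for $\|T-\Lambda(kf)\|$. Since $N$ does not depend on $\delta$, letting
$\delta\to0$ completes the proof.
\end{proof}

\section{Example: metric spaces}\label{sec:example}

For metric spaces the matrix inequality can be applied with no groupoid at all.
Let $X$ be a discrete metric space of bounded geometry. It has \emph{Property A}
if for all $R,t>0$ there are $R'>0$ and probability measures $\mu_y$ on $X$,
supported in the balls $B(y,R')$, such that $\|\mu_y-\mu_z\|_1\le t$ whenever
$d(y,z)\le R$. The following sharpens \cite[Theorem 5]{Oza}, and contains the
$\ell^2(X)$ case of \cite[Theorem 3.3]{SZ}.

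\begin{corollary}\label{cor:metric}
Let $X$ have Property A, and let $T\in\BB(\ell^2(X))$ and $R>0$. If
$\|\chi_AT\chi_B\|\le\eps$ whenever $d(A,B)>R$, then
$\dist(T,C^*_u(X))\le2\eps$.
\end{corollary}

\begin{proof}
Let $N=\sup_y|B(y,R)|$ and $0<\delta<1$, and take the measures $\mu_y$ for $R$
and $t=1-\cos(\pi\delta/2)$. The kernel
$H(y,z)=\langle\sqrt{\mu_y},\sqrt{\mu_z}\rangle$ is positive semidefinite with
unit diagonal. It is at least $1-t$ for $d(y,z)\le R$, and vanishes for
$d(y,z)>2R'$. Put $k=\frac2\pi\arcsin H$. Proposition~\ref{prop:matrix}, applied
on the finite subsets of $X$ with $E=\{(y,z):d(y,z)\le R\}$, shows that the
finite propagation operator $k\circ T$ is within
$2\eps+\sqrt{2N\delta}\,\|T\|$ of $T$. Now let $\delta\to0$.
\end{proof}

\section{Beyond equivariance}\label{sec:beyond}

To drop equivariance we let the kernel depend on both variables. We recall the
setting from \cite{AD} (see also \cite[Section 7.1]{JZZ}). The fibrewise
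Stone--\v{C}ech compactification $Z=\beta_r\G$ is a locally compact space
containing $\G$ as a dense open subset. The range map extends to a proper map
$p\colon Z\to\Gz$, and left multiplication extends to an action of $\G$ on $Z$.
The semi-direct product $Z\rtimes\G=\{(z,\gamma):p(z)=r(\gamma)\}$ is a locally
compact \'etale groupoid with unit space $Z$. The element $(z,\gamma)$ has range
$z$ and source $\gamma^{-1}z$, and
$(z,\gamma)(\gamma^{-1}z,\gamma')=(z,\gamma\gamma')$. One calls $\G$
\emph{strongly amenable at infinity} if $Z\rtimes\G$ is amenable. The
alternative hypothesis in \cite[Theorem F]{JZZ} is reduced to this one there, by
a theorem from \cite{AD}.

\begin{theorem}\label{thm:general}
If $\G$ is strongly amenable at infinity, then every $T\in\LL(L^2(\G))$
satisfies $q(T)\le\dist(T,C^*_u(\G))\le3q(T)$. In particular,
$C^*_u(\G)=C^*_{uq}(\G)$.
\end{theorem}

\begin{proof}
Take $K$, $N$ and $\delta$ as in the proof of Theorem~\ref{thm:main}. Since $p$
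is proper, the set $\{(z,\gamma)\in Z\rtimes\G:\gamma\in K\}$ is compact. Apply
Lemma~\ref{lem:h} to it, with $c=\cos(\pi\delta/2)$, to get
$h\in C_c(Z\rtimes\G)$. For $\alpha,\beta\in\G_x$, the elements
$(\alpha,\alpha)$ and $(\beta,\beta)$ have source $x$, and
$(\alpha,\alpha)(\beta,\beta)^{-1}=(\alpha,\alpha\beta^{-1})$. Hence
$H(\alpha,\beta)=h(\alpha,\alpha\beta^{-1})$ is positive semidefinite on each
$\G_x$. As before, Proposition~\ref{prop:matrix} shows that
\[
 b(\alpha,\beta)=\tfrac2\pi\arcsin\big(H(\alpha,\beta)\big)\,T_x(\alpha,\beta)
\]
is the matrix of an operator $S_x$ on $\ell^2(\G_x)$ with
$\|T_x-S_x\|\le3q_K(T)+3\sqrt{N\delta}\,\|T\|$.

We check that the $S_x$ are the slices of a compactly supported operator. If
$\zeta\in C_c(\G)$ is supported in an open bisection and equals $1$ near
$\beta_0$, then $T_{s(\beta)}(\alpha,\beta)=(T\zeta)(\alpha)$ for $\beta$ near
$\beta_0$. So $b$ is continuous on $\{(\alpha,\beta):s(\alpha)=s(\beta)\}$. It
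vanishes unless $\alpha\beta^{-1}$ lies in the compact projection $L$ of
$\supp h$ to $\G$. For $\zeta\in C_c(\G)$, the function
\[
 (S\zeta)(\alpha)=\sum_{\beta\in\G_{s(\alpha)}}b(\alpha,\beta)\zeta(\beta)
\]
is therefore supported in $L\cdot\supp\zeta$. It is continuous, as one sees by
splitting $\zeta$ into functions supported in open bisections. Since the $S_x$
are uniformly bounded, $S$ extends to a bounded operator on $L^2(\G)$. The same
argument applied to $\overline{b(\beta,\alpha)}$ gives its adjoint. Thus
$S\in\LL(L^2(\G))$ has slices $S_x$, and $q_{L\cup L^{-1}}(S)=0$. Letting
$\delta\to0$ gives $\dist(T,C^*_u(\G))\le3q_K(T)$ for every $K$. Together with
\eqref{eq:easy}, this proves the theorem.
\end{proof}

\end{document}
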